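\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tod}{\;\stackrel{\mathcal D}{\to}\;}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the Horv\'ath--Rice theorem]{A short proof of the Horv\'ath--Rice theorem on testing independence between functional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horv\'ath and Rice test the independence of two functional time series by adding the squared norms of their sample cross--covariances over a growing number of lags. We give a short proof that this statistic is asymptotically normal under the null hypothesis. One coupling turns the vector of cross--covariances into a sum of independent, identically distributed vectors, and the martingale central limit theorem then applies to its squared norm. The proof needs only four moments, summable approximation coefficients and $o(n^{1/3})$ lags. Each of these conditions is weaker than its counterpart in the original theorem.
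\end{abstract}

\maketitle

\section{Introduction and results}\label{first}

When two quantities are recorded over time, one of the first questions is whether they are related at all. The delay with which one might affect the other is rarely known, so it is natural to combine the cross--covariances at many lags into one statistic. Its null distribution is harder to find when the observations are curves and each series is itself serially dependent. The purpose of this note is to derive that distribution by an elementary argument.

For scalar series such tests go back to Haugh (1976). Hong (1996) and Shao (2009) let the number of lags grow with the sample size, working with prewhitened linear processes. Horv\'ath and Rice (2015) treated nonlinear functional time series without prewhitening, and it is their main theorem that we prove here. Later work on related functional problems includes Rice and Shum (2019) on inference for lagged cross--covariance operators, and Bai et al.\ (2025) on portmanteau tests for nonstationary series.

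Let $X_1,\ldots,X_n$ and $Y_1,\ldots,Y_n$ be observations from two stationary sequences in $L^2[0,1]$. The null hypothesis is that the two sequences are independent. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of whichever Hilbert space is in use, and $(x\otimes y)(t,u)=x(t)y(u)$. Let $\hat X_i=X_i-\bar X$ and $\hat Y_i=Y_i-\bar Y$ be the observations centered at their sample means, and let $J_h=\{i:1\le i\le n,\ 1\le i+h\le n\}$. The test statistic is
\[
\hat T_{n,H}=\sum_{h=-H}^H\|\hat C_{n,h}\|^2,\qquad\text{where}\qquad
\hat C_{n,h}=\frac1n\sum_{i\in J_h}\hat X_i\otimes\hat Y_{i+h}.
\]
Under the null hypothesis the series are modeled as independent Bernoulli shifts.

\begin{assumption}\label{as-1}
$X_i=g_X(\epsilon_i,\epsilon_{i-1},\ldots)$ and $Y_i=g_Y(\bar\epsilon_i,\bar\epsilon_{i-1},\ldots)$, where $g_X,g_Y$ are measurable maps into $L^2[0,1]$, and $\{\epsilon_j\}_{j\in\mathbb Z}$, $\{\bar\epsilon_j\}_{j\in\mathbb Z}$ are two independent sequences of i.i.d.\ elements of measurable spaces. The curves are taken to be jointly measurable in $(t,\omega)$.
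\end{assumption}

For $m\ge0$, let $X_{i,m}$ be obtained from $X_i$ by keeping the $m$ most recent innovations $\epsilon_i,\ldots,\epsilon_{i-m+1}$ and replacing all the others by new independent copies. Define $Y_{i,m}$ in the same way, and put
\[
\nu(m)=(E\|X_0-X_{0,m}\|^4)^{1/4}+(E\|Y_0-Y_{0,m}\|^4)^{1/4}.
\]
Our dependence condition is the $L^4$--$m$--approximability of H\"ormann and Kokoszka (2010).

\begin{assumption}\label{as-2}
$E\|X_0\|^4+E\|Y_0\|^4<\infty$ and $\sum_{m=0}^\infty\nu(m)<\infty$.
\end{assumption}

\begin{assumption}\label{as-3}
$H=H(n)\to\infty$ and $H^3/n\to0$ as $n\to\infty$.
\end{assumption}

Let $c^X_\ell(t,s)=\cov(X_0(t),X_\ell(s))$ and $\gamma_X(\ell)=\int_0^1\cov(X_0(t),X_\ell(t))\,dt$, with the same notation for $Y$. The centering and scaling constants are
\[
\mu=\sum_{\ell\in\mathbb Z}\gamma_X(\ell)\gamma_Y(\ell)
\qquad\text{and}\qquad
\sigma^2=2\sum_{r\in\mathbb Z}\|\Gamma_r\|^2,
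\]
where $\Gamma_r\in L^2([0,1]^4)$ is given by
\[
\Gamma_r(t,u,s,v)=\sum_{\ell\in\mathbb Z}c^X_\ell(t,s)\,c^Y_{\ell+r}(u,v).
\]
The appendices show that these series converge absolutely.

\begin{theorem}\label{main}
Under Assumptions \ref{as-1}--\ref{as-3},
\[
\frac{n\hat T_{n,H}-(2H+1)\mu}{(2H+1)^{1/2}}\tod\sigma\mathcal N,
\]
where $\mathcal N$ is standard normal.
\end{theorem}

Theorem 1.1 of Horv\'ath and Rice (2015) is this statement divided by $\sigma$, with the same $\mu$ and $\sigma$. (We follow the numbering of their arXiv version.) They assume moments of order $4+\delta$, the convergence of $\sum m\nu(m)$, and $H=o(n^\tau)$ for some $\tau<2\delta/(4+7\delta)$. Since $2\delta/(4+7\delta)<2/7<1/3$, their hypotheses imply ours.

The original proof approximates the statistic by an $m$--dependent version, letting first $n$ and then $m$ tend to infinity. This requires bounds for the covariances between squared norms at different lags, an asymptotic evaluation of their sum, and a decomposition into large and small blocks. The first two tasks are long case analyses of fourfold sums.

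We avoid all three by approximating the \emph{vector} $(n^{1/2}\hat C_{n,h})_{|h|\le H}$ before squaring it. Its norm is of order $H^{1/2}$, so an error of norm $o_P(1)$ changes the squared norm by $o_P(H^{1/2})$, which is negligible. Second moments are enough to show that a sum of i.i.d.\ vectors is this close. The constants $\mu$ and $\sigma^2$ then come from the covariance operator of one summand, again a second moment calculation. Fourth moments of the series enter through one crude upper bound.

The individual tools are not new. Replacing blocks by independent copies is classical (cf.\ Berbee (1979)), and we do it with the resampling that defines $X_{i,m}$. Lemma \ref{clt} is a result of a well known type, with the usual martingale proof; see Hall (1984), Portnoy (1988) and Peng and Schick (2018), and see Xu et al.\ (2014) for an approach by Gaussian comparison. In Lemma \ref{fourth}, the idea of using one time gap for $X$ and another for $Y$ comes from Case I of Lemma A.1 of Horv\'ath and Rice (2015). The only result we quote is the martingale central limit theorem.

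Section \ref{proofs} proves Theorem \ref{main}. The moment bounds and the covariance calculation that it uses are in Appendices \ref{sec-mom} and \ref{sec-cov}.

\section{Proof of Theorem \ref{main}}\label{proofs}

The proof has two steps. Lemma \ref{couple} replaces $n\hat T_{n,H}$ by the squared norm of a sum of i.i.d.\ vectors, and Lemma \ref{clt} gives the limit of such a squared norm. Assumptions \ref{as-1}--\ref{as-3} are in force from now on. Subtracting the mean functions changes none of $\hat T_{n,H}$, $\nu$, $\mu$ and $\sigma$, so we take $EX_0=EY_0=0$. The letter $C$ denotes constants that do not depend on $n$ or on any index. Put
\[
d=2H+1,\qquad K=\lceil (n/d)^{1/2}\rceil,\qquad N=\lfloor n/K\rfloor .
\]
Assumption \ref{as-3} gives
\begin{equation}\label{rates}
d\to\infty,\qquad d/K\to0,\qquad Kd^2/n\to0 .
\end{equation}

The blocks $I_k=\{(k-1)N+1,\ldots,kN\}$, $1\le k\le K$, cover $\{1,\ldots,n\}$ except for the last $n-KN<K$ indices. We give each block its own past. For every $k$ take a new copy $\{\epsilon_j^{(k)}\}$ of $\{\epsilon_j\}$ and set
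\[
X_i'=g_X\big(\epsilon_i,\ldots,\epsilon_{(k-1)N+1},\epsilon^{(k)}_0,\epsilon^{(k)}_{-1},\ldots\big),\qquad i\in I_k .
\]
Define $Y_i'$ likewise, all copies being independent of each other and of the original innovations. Set $X_i'=Y_i'=0$ for $KN<i\le n$. By construction:
\begin{itemize}
\item[(a)] the blocks $(X_i',Y_i')_{i\in I_k}$ are independent, and each is distributed as $(X_i,Y_i)_{i\in I_1}$;
\item[(b)] if $i$ is the $m$th index of its block, then $(X_i,X_i')$ is distributed as $(X_0,X_{0,m})$, and similarly for $Y$;
\item[(c)] the family of all $X_i,X_i'$ is independent of the family of all $Y_i,Y_i'$.
\end{itemize}
Hence the vectors $\xi_k=(\xi_{k,h})_{|h|\le H}$, $1\le k\le K$, with coordinates
\begin{equation}\label{xi}
\xi_{k,h}=\Big(\frac Kn\Big)^{1/2}\sum_{i:\ i,\,i+h\in I_k}X_i'\otimes Y_{i+h}',
\end{equation}
are centered i.i.d.\ elements of the Hilbert space $(L^2([0,1]^2))^d$. The following inequality controls every approximation error.

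\begin{lemma}\label{second}
Let $(V_i)_{i\le n}$ be one of the sequences $(\hat X_i)$, $(\hat Y_i)$, $(X_i')$, $(Y_i')$. If the sequence of random functions $(U_i)_{i\le n}$ is independent of $(V_i)_{i\le n}$, then
\[
E\Big\|\sum_{i=1}^nU_i\otimes V_i\Big\|^2=E\Big\|\sum_{i=1}^nV_i\otimes U_i\Big\|^2\le C\sum_{i=1}^nE\|U_i\|^2 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{summable}, $\gamma_X$ is absolutely summable. So for real numbers $a_i$,
\begin{equation}\label{bessel}
E\Big\|\sum_ia_iX_i\Big\|^2=\sum_{i,j}a_ia_j\gamma_X(j-i)\le\sum_{i,j}\frac{a_i^2+a_j^2}2|\gamma_X(j-i)|\le C\sum_ia_i^2 .
\end{equation}
The same bound holds for $(X_i')$, by adding over its independent centered blocks. It holds for $(\hat X_i)$ because $\sum a_i\hat X_i=\sum(a_i-\bar a)X_i$ and $\sum(a_i-\bar a)^2\le\sum a_i^2$, where $\bar a$ is the average of the $a_i$. The $Y$ sequences are treated identically. Now condition on $(U_i)$, take $a_i=U_i(t)$, integrate over $t$ and take expectations.
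\end{proof}

\begin{lemma}\label{couple}
$E\big|\,n\hat T_{n,H}-K^{-1}\|\xi_1+\cdots+\xi_K\|^2\big|=o(d^{1/2})$.
\end{lemma}

\begin{proof}
Let $S=(n^{1/2}\hat C_{n,h})_{|h|\le H}$ and $S'=K^{-1/2}(\xi_1+\cdots+\xi_K)$, so that $n\hat T_{n,H}=\|S\|^2$. Let $B_h$ be the set of $i$ for which $i$ and $i+h$ lie in two different blocks. Then
\begin{equation}\label{split}
\begin{split}
n^{1/2}(S_h-S_h')={}&\sum_{i\in J_h}(\hat X_i-X_i')\otimes\hat Y_{i+h}
+\sum_{i\in J_h}X_i'\otimes(\hat Y_{i+h}-Y_{i+h}')\\
&+\sum_{i\in B_h}X_i'\otimes Y_{i+h}' .
\end{split}
\end{equation}
We have $nE\|\bar X\|^2\le C$ by \eqref{bessel}. Together with (b), this gives
\[
\sum_{i=1}^nE\|\hat X_i-X_i'\|^2\le2nE\|\bar X\|^2+2K\sum_{m=1}^N\nu(m)^2+2(n-KN)E\|X_0\|^2\le CK,
\]
and the same holds for $Y$. Also $|B_h|\le KH$, since at most $|h|$ pairs $(i,i+h)$ cross any one boundary between blocks. By (c) and Lemma \ref{second}, with $U_i=0$ at unused indices, each of the three sums in \eqref{split} has expected squared norm at most $CKd$. Adding over the $d$ lags and using \eqref{rates}, we get
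\[
E\|S-S'\|^2\le CKd^2/n\to0 .
\]
Lemma \ref{second} also gives $E\|S'_h\|^2\le C$, so $E\|S'\|^2\le Cd$. Therefore
\[
E\big|\|S\|^2-\|S'\|^2\big|\le E\|S-S'\|^2+2\big(E\|S-S'\|^2\,E\|S'\|^2\big)^{1/2}=o(d^{1/2}).\qedhere
\]
\end{proof}

For the second step we use the martingale central limit theorem (Billingsley (1995), Theorem 35.12) in its Lyapunov form. Suppose that for each $n$ the variables $D_1,\ldots,D_K$ are martingale differences for a filtration $(\mathcal F_k)$, and that
\begin{equation}\label{mclt}
\sum_{k=1}^KED_k^4\to0\qquad\text{and}\qquad
W:=\sum_{k=1}^KE(D_k^2\mid\mathcal F_{k-1})\stackrel{P}{\to}\sigma^2
\end{equation}
for a constant $\sigma>0$. Then $\sum_kD_k\tod\sigma\mathcal N$.

\begin{lemma}\label{clt}
For each $n$, let $\xi_1,\ldots,\xi_K$ be centered i.i.d.\ elements of a separable Hilbert space, with covariance operator $\Sigma$. Suppose that $d\to\infty$, $d/K\to0$, and
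\[
E\|\xi_1\|^4\le Cd^2,\qquad\|\Sigma\|_{\rm op}\le C,\qquad 2\tr(\Sigma^2)/d\to\sigma^2 .
\]
Then $d^{-1/2}\big(K^{-1}\|\xi_1+\cdots+\xi_K\|^2-\tr\Sigma\big)\tod\sigma\mathcal N$.
\end{lemma}

\begin{proof}
With $M_k=\xi_1+\cdots+\xi_k$, the variable in question equals
\[
\frac1{Kd^{1/2}}\sum_{k=1}^K\big(\|\xi_k\|^2-\tr\Sigma\big)+\sum_{k=1}^KD_k,
\qquad\text{where}\quad D_k=\frac{2\la M_{k-1},\xi_k\ra}{Kd^{1/2}} .
\]
The first term has mean zero and variance at most $Cd/K\to0$. The $D_k$ are martingale differences for the filtration generated by the $\xi_k$, and we verify \eqref{mclt}.

Given $\xi_k$, the variable $\la M_{k-1},\xi_k\ra$ is a sum of $k-1$ centered i.i.d.\ terms, each with variance $\la\Sigma\xi_k,\xi_k\ra$. Thus
\[
E\la M_{k-1},\xi_k\ra^4\le KE\la\xi_1,\xi_2\ra^4+3K^2E\la\Sigma\xi_1,\xi_1\ra^2\le C(Kd^4+K^2d^2),
\]
and so $\sum_kED_k^4\le C(d^2/K^2+1/K)\to0$.

Next,
\[
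W=\frac4{K^2d}\sum_{k=1}^{K-1}\la\Sigma M_k,M_k\ra
\qquad\text{and}\qquad
EW=\frac{K-1}K\cdot\frac{2\tr(\Sigma^2)}d\to\sigma^2 .
\]
The terms of $\la\Sigma M_k,M_k\ra=\sum_{i\le k}\la\Sigma\xi_i,\xi_i\ra+2\sum_{i<j\le k}\la\Sigma\xi_i,\xi_j\ra$ are pairwise uncorrelated. Since $E\la\Sigma\xi_1,\xi_2\ra^2=\tr(\Sigma^4)\le\|\Sigma\|_{\rm op}^2\tr(\Sigma^2)\le Cd$, it follows that
\[
\var\la\Sigma M_k,M_k\ra\le KE\la\Sigma\xi_1,\xi_1\ra^2+2K^2\tr(\Sigma^4)\le C(Kd^2+K^2d).
\]
Minkowski's inequality now yields $\var W\le C(1/K+1/d)\to0$. This proves \eqref{mclt}, and hence the lemma when $\sigma>0$. If $\sigma=0$, then $E(\sum_kD_k)^2=EW\to0$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (a) and Lemma \ref{fourth}, the vectors in \eqref{xi} satisfy
\[
E\|\xi_1\|^4\le d\sum_{|h|\le H}E\|\xi_{1,h}\|^4\le Cd^2(KN/n)^2\le Cd^2 .
\]
The other hypotheses of Lemma \ref{clt} hold by \eqref{rates} and Lemma \ref{covar}, and the latter also gives $\tr\Sigma=d\mu+o(1)$. The theorem now follows from Lemmas \ref{couple} and \ref{clt}.
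\end{proof}

\medskip
\noindent{\sc Summary:} Once each block has its own past, the sample cross--covariances become, up to a negligible error, a sum of i.i.d.\ vectors. The covariance operator $\Sigma$ of one summand stays bounded while $\tr(\Sigma^2)$ grows linearly in the number of lags, and this makes the squared norm asymptotically normal. The condition $H^3/n\to0$ is used only to choose $K$ in \eqref{rates}, and we do not claim that it is optimal.

\appendix

\section{Bounds for moments}\label{sec-mom}

\begin{lemma}\label{summable}
The sequences $\|c_\ell^X\|$, $\|c^Y_\ell\|$, $|\gamma_X(\ell)|$, $|\gamma_Y(\ell)|$ and $|\ell\,\gamma_X(\ell)\gamma_Y(\ell)|$ are summable over $\ell\in\mathbb Z$.
\end{lemma}

\begin{proof}
All five are even in $\ell$. If $0\le m\le\ell$, then $X_{\ell,m}$ is independent of $X_0$, so
\[
c_\ell^X=E[X_0\otimes(X_\ell-X_{\ell,m})]\qquad\text{and}\qquad\gamma_X(\ell)=E\la X_0,X_\ell-X_{\ell,m}\ra .
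\]
The Cauchy--Schwarz inequality gives $\|c^X_\ell\|+|\gamma_X(\ell)|\le C\nu(m)$, and likewise for $Y$. Taking $m=\ell$ proves the first four claims. Summing over $1\le m\le\ell$ shows that $\ell\gamma_X(\ell)$ is bounded, which proves the fifth.
\end{proof}

\begin{lemma}\label{fourth}
For every finite $J\subset\mathbb Z$ and every $h$, we have $E\big\|\sum_{i\in J}X_i\otimes Y_{i+h}\big\|^4\le C|J|^2$.
\end{lemma}

\begin{proof}
By independence and stationarity, the left side equals
\[
\sum_{i,j,k,\ell\in J}E\big[\la X_i,X_j\ra\la X_k,X_\ell\ra\big]\;E\big[\la Y_i,Y_j\ra\la Y_k,Y_\ell\ra\big].
\]
Fix a quadruple, list its entries as $i_1\le i_2\le i_3\le i_4$, and put $p=i_2-i_1$ and $q=i_4-i_3$.

In the first expectation replace the factors $X_{i_2},X_{i_3},X_{i_4}$, one at a time, by $X_{i_2,p}$, $X_{i_3,p}$, $X_{i_4,p}$. By H\"older's inequality this changes the expectation by at most $C\nu(p)$. The new factors involve no $\epsilon_r$ with $r\le i_1$. They are therefore jointly independent of the remaining factor $X_{i_1}$, which is centered and enters linearly, so the new expectation is zero.

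In the second expectation replace the factor $Y_{i_4}$ by $Y_{i_4,q}$, at a cost of at most $C\nu(q)$. The new factor is centered and independent of the other three, so again the new expectation is zero. Both arguments remain valid when $p=0$ or $q=0$.

Each summand is thus at most $C\nu(p)\nu(q)$ in absolute value. Given $(p,q)$, a quadruple is determined by $i_1$, $i_3$ and an ordering, so there are at most $24|J|^2$ of them. The sum is therefore bounded by $C|J|^2(\sum_m\nu(m))^2$.
\end{proof}

\section{Asymptotics for the covariance operator of $\xi_1$}\label{sec-cov}

\begin{lemma}\label{covar}
The covariance operator $\Sigma$ of the vector $\xi_1$ in \eqref{xi} satisfies
\[
\tr\Sigma=d\mu+o(1),\qquad\|\Sigma\|_{\rm op}\le C,\qquad2\tr(\Sigma^2)/d\to\sigma^2 .
\]
\end{lemma}

\begin{proof}
The operator $\Sigma$ is a $d\times d$ array of integral operators. By (a) and (c), for $|h|\le H$ and $|h+r|\le H$ the entry in position $(h,h+r)$ has kernel
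\begin{equation}\label{kernel}
\Sigma_{h,h+r}(t,u,s,v)=E[\xi_{1,h}(t,u)\xi_{1,h+r}(s,v)]=\sum_{\ell}w_{h,r,\ell}\,c^X_\ell(t,s)\,c^Y_{\ell+r}(u,v),
\end{equation}
where
\[
w_{h,r,\ell}=\frac Kn\,\#\{i:\ i,\ i+h,\ i+\ell,\ i+\ell+h+r\in I_1\}.
\]
Any two of these four indices differ by at most $|\ell|+2H$, so the count lies between $N-|\ell|-2H$ and $N$. Since $0\le n-KN<K$, we obtain
\begin{equation}\label{weights}
0\le1-w_{h,r,\ell}\le\min\{1,\,K(|\ell|+d)/n\}.
\end{equation}

The same expansion gives $\tr\Sigma=\sum_hE\|\xi_{1,h}\|^2=\sum_h\sum_\ell w_{h,0,\ell}\gamma_X(\ell)\gamma_Y(\ell)$. By \eqref{weights}, Lemma \ref{summable} and \eqref{rates},
\[
|\tr\Sigma-d\mu|\le\frac{Kd}n\sum_\ell(|\ell|+d)|\gamma_X(\ell)\gamma_Y(\ell)|\le\frac{CKd^2}n\to0 .
\]

Let $\rho(r)=\sum_\ell\|c^X_\ell\|\|c^Y_{\ell+r}\|$, which is summable by Lemma \ref{summable}. The kernels $\Sigma_{h,h+r}$ and $\Gamma_r$ both have $L^2$ norm at most $\rho(r)$. Hence for every $f=(f_h)_{|h|\le H}$,
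\[
0\le\la\Sigma f,f\ra\le\sum_{h,h'}\rho(h'-h)\|f_h\|\|f_{h'}\|\le\|f\|^2\sum_r\rho(r),
\]
which proves that $\|\Sigma\|_{\rm op}\le C$.

Finally, \eqref{kernel}, \eqref{weights} and dominated convergence show that, uniformly in $h$ and $r$,
\[
\|\Sigma_{h,h+r}-\Gamma_r\|\le C\sum_\ell\min\{1,K(|\ell|+d)/n\}\,\|c_\ell^X\|\to0 .
\]
In the identity
\[
\frac{\tr(\Sigma^2)}d=\sum_{r\in\mathbb Z}\Bigg(\frac1d\sum_{h:\ |h|\le H,\ |h+r|\le H}\|\Sigma_{h,h+r}\|^2\Bigg)
\]
the inner sum has $\max\{d-|r|,0\}$ terms. So the expression in parentheses tends to $\|\Gamma_r\|^2$ for each $r$ and never exceeds $\rho(r)^2$. By dominated convergence, $\tr(\Sigma^2)/d\to\sum_r\|\Gamma_r\|^2=\sigma^2/2$.
\end{proof}

\end{document}
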